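\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Rad}{\operatorname{Rad}}

\title{How many graphical languages for qudits?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carette and Jeandel isolated the common core of the ZX, ZW and ZH-calculi under the name of $Z^*$-algebra. They proved that a qubit carries five of them, up to isomorphism and phase shift. We classify the $Z^*$-algebras of a qutrit, phases included. There are fifteen, and in one of them neither spider is a $Z$-spider. The number stays finite up to dimension $5$, but there is a continuum in every dimension $d\geq16$. Moreover, classifying $Z^*$-algebras in all dimensions contains the problem of classifying graded commutative Frobenius algebras, and the number of continuous parameters in dimension $d$ has order exactly $d^3$.
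\end{abstract}

The ZX, ZW and ZH-calculi \cite{CD,Had,BK} each describe linear maps on qubits by graphs with two kinds of vertices, called spiders. Carette and Jeandel \cite{CJ} explained why this list is so short. They axiomatized the pair of spiders as a \emph{$Z^*$-algebra} and showed that every $Z^*$-algebra on $\C^2$ is a phase shift of $ZZ$, $ZX$, $ZH$, $ZW$ or $WZ$. They left higher dimensions open.

Two questions follow. What is the list for qutrits? And is there a finite list in each dimension? This article answers both. Call a \emph{calculus} a $Z^*$-algebra taken up to isomorphism and phase shift. We prove the following.
\begin{itemize}
\item There are exactly fifteen calculi in dimension $3$. We give all their $Z^*$-algebras (Theorem~\ref{qutrit}).
\item There are finitely many calculi in each dimension $d\leq5$ (Theorem~\ref{small}).
\item There is a continuum of calculi in each dimension $d\geq16$ (Theorem~\ref{sixteen}).
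\item Graded commutative Frobenius algebras embed into calculi (Theorem~\ref{wild}). Calculi in dimension $d$ depend on $\Theta(d^3)$ parameters (Corollary~\ref{moduli}).
\end{itemize}
We do not decide finiteness in dimensions $6$ to $15$.

Commutative algebras already come in infinite families in dimension $7$ \cite{Poonen}, but this does not settle the second question, because the interaction between the spiders is very restrictive. For instance, only finitely many local algebras of a given dimension can be a spider of a $Z^*$-algebra (Proposition~\ref{semigroup}).

Work on qudits since \cite{CJ} has developed particular languages: ZXW \cite{ZXW}, ZW \cite{dVV} and ZH \cite{Roy,RWY}. To obtain the last one, Roy \cite{Roy} relaxes the definition of a $Z^*$-algebra. We know of no earlier classification for any $d\geq3$. On the algebraic side, Dekkar and Makhlouf \cite{DM} list the bialgebras of dimensions $2$ and $3$, Zhou \cite{Zhou} describes the weak bialgebra structures on the algebra $\C^n$, and Steinberg \cite{Steinberg} studies which commutative semigroup algebras are Frobenius. None of these considers compatibility of the two spiders, and the first two impose laws on the units that a $Z^*$-algebra need not satisfy.

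Section~\ref{structures} restates the definitions in linear algebra and attaches a finite semigroup to each calculus. Section~\ref{classification} presents the results, and Section~\ref{future} what remains open. The proofs are in Appendix~\ref{proofs}.

\section{Graphical structures on qudits}\label{structures}

\emph{All algebras are complex, finite dimensional, associative, commutative and unital.} Such an algebra is a product of local algebras, one for each character. It is \emph{semisimple} if it is isomorphic to $\C^n$. It is \emph{Frobenius} if $(a,b)\mapsto\varphi(ab)$ is nondegenerate for some linear form $\varphi$. Equivalently, the socle (the annihilator of the maximal ideal) of each local factor is a line. This line is then the last nonzero power of the maximal ideal.

\subsection{Two spiders}

\begin{definition}[bigebra]
A \textbf{bigebra} is an algebra $V$ with a coassociative, cocommutative and counital coproduct $\Delta$ such that $\Delta(uv)=\Delta(u)\Delta(v)$. No law is imposed on the coproduct of the unit or on the counit of a product.
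\end{definition}

Transposing the product and the coproduct makes $V^*$ a bigebra. Given $\epsilon\in V^*$ and $\eta\in V$, we write
\[
v^\flat=\epsilon(v\,\cdot)\in V^*\quad(v\in V),\qquad
a^\sharp=(a\otimes\id)\Delta\eta\in V\quad(a\in V^*).
\]

\begin{definition}[$Z^*$-algebra \cite{CJ}]
A \textbf{$Z^*$-algebra} is a bigebra $V$ with a pair $(\epsilon,\eta)$ whose \textbf{dualizer} $D\colon v\mapsto(v^\flat)^\sharp$ satisfies $D^2=\id$. A \textbf{calculus} is the isomorphism class of a bigebra that admits such a pair.
\end{definition}

\begin{disc}
This is the definition of \cite{CJ} in other words. Since $D$ is invertible, $\flat$ and $\sharp$ are bijective. So the product of $V$ with the counit $\epsilon$ determines a Frobenius algebra, the black spider, and the coproduct $\Delta$ with the unit $\eta$ determines another, the white spider. Multiplicativity of $\Delta$ is the bigebra rule, and $D^2=\id$ is compatibility. As shown in \cite[Appendix A.2]{CJ}, the Frobenius structures on a fixed monoid or co-monoid are exactly the phase shifts of any one of them. Forgetting $(\epsilon,\eta)$ therefore amounts to working up to phase shift.
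\end{disc}

The transpose of a $Z^*$-algebra is a $Z^*$-algebra, with dualizer $D^*\colon a\mapsto(a^\sharp)^\flat$. On a direct sum of bigebras the dualizer is block diagonal, so its $Z^*$-algebras are the direct sums of $Z^*$-algebras on the summands. We write $\mathbf1$ for the bigebra of dimension one, where the condition is $\epsilon(\eta)=\pm1$.

\subsection{Points}

A \textbf{point} of a bigebra is a nonzero $s\in V$ with $\Delta s=s\otimes s$, that is, a character of $V^*$. The points form a linearly independent set $S$, and $S\cup\{0\}$ is closed under products. We refer to $S$ as a semigroup, leaving its zero implicit. Its span $\C[S]$ is the contracted semigroup algebra.

The local factors of $V^*$ give a decomposition into coalgebras $V=\bigoplus_{s\in S}V_s$. Let $\chi_s\in V^*$ be the unit of the factor $V_s^*$, and put
\[
T_s=V_s\cap\ker\chi_s,\qquad T=\bigoplus_sT_s .
\]
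Then $V=\C[S]\oplus T$ and $\dim T=\dim\Rad V^*$. By convention, anything indexed by the zero of the semigroup vanishes.

\begin{lemma}\label{points}
In any bigebra:
\begin{enumerate}
\item $V_sV_u\subseteq V_{su}$ and $V_sT_u\subseteq T_{su}$. Thus $T$ is an ideal, and $\C[S]\cong V/T$ has a unit.
\item If $e$ is an idempotent point, then $eT_e=0$.
\item If moreover $V_e^*$ is Frobenius with socle $\C\zeta$, there is a scalar $\kappa$ such that $\zeta(uv)=\kappa\,\zeta(u)\zeta(v)$ for all $u,v\in V_e$.
\end{enumerate}
\end{lemma}

The first item adapts the classical decomposition of a cocommutative bialgebra into irreducible components \cite{Sweedler}. The second is a form of Cartier's theorem that finite group schemes in characteristic zero are reduced \cite{Waterhouse}.

\begin{proposition}\label{semigroup}
Let $V$ be a bigebra.
\begin{enumerate}
\item If $V^*$ is semisimple, then $V=\C[S]$. A form $\epsilon$ and a vector $\eta=\sum_s\lambda_ss$ make it a $Z^*$-algebra iff all the weights $\lambda_s$ are nonzero and
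\begin{equation}\label{orth}
\sum_{u\in S}\lambda_u\,\epsilon(su)\,\epsilon(s'u)=\frac{\delta_{ss'}}{\lambda_s}\qquad(s,s'\in S).
\end{equation}
\item If $V^*$ is local and Frobenius, then $V$ is semisimple.
\end{enumerate}
In each dimension, only finitely many calculi have a semisimple or a local spider.
\end{proposition}

\begin{example}[qubits \cite{CJ}]\label{qubit}
Four semigroups with two nonzero elements have a unital contracted algebra:
\begin{itemize}
\item $Z=\{e,f\}$, two idempotents with $ef=0$;
\item $X=\{1,g\}$ with $g^2=1$;
\item $H=\{1,o\}$ with $o^2=o$;
\item $W=\{1,x\}$ with $x^2=0$.
\end{itemize}
They give $ZZ$, $ZX$, $ZH$ and $ZW$. The fifth calculus $WZ$ is the transpose of $ZW$.
\end{example}

\section{Classification of $Z^*$-algebras for qutrits and beyond}\label{classification}

\subsection{$Z^*$-algebras for qutrits}

The table below defines six bigebras. In each of them $1$ is the unit and the basis vectors are points, except for the vector $v$ of $K$, for which $\Delta v=v\otimes o+o\otimes v$. We write $(a,b,c)$ for the values of $\epsilon$ on the basis and $(\lambda_1,\lambda_2,\lambda_3)$ for the coordinates of $\eta$. Throughout, $\sigma=\pm1$, and the parameters take all complex values for which the three $\lambda_i$ are defined and nonzero.

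\begin{center}\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & basis & relations & conditions & $(\lambda_1,\lambda_2,\lambda_3)$\\\hline
$W_3$ & $1,x,x^2$ & $x^3=0$ & $a=b=0$ & $\frac1c\left(\mu,\sigma,\frac1\mu\right)$\\\hline
$Y$ & $1,g,x$ & $g^2=1,\ gx=x,\ x^2=0$ & $b=-a$ & $\sigma\left(\frac1{2a},\frac1{2a},\frac a{c^2}\right)$\\\hline
$N$ & $1,x,o$ & $x^2=xo=o^2=o$ & $a=0$ & $\sigma\left(\frac1b,\frac1{b-c},\frac{-b}{c(b-c)}\right)$\\\hline
$H_3$ & $1,g,o$ & $g^2=1,\ go=o^2=o$ & $(a+b)c=2ab$ & $\frac\sigma{a-b}\left(1,1,-\frac{a+b}c\right)$\\\hline
$H_3^*$ & $1,o,x$ & $x^2=o^2=o,\ ox=x$ & $c=0,\ \mu^2a(a-b)=1$ & $\left(\mu,-\frac{\mu a}b,\frac\sigma b\right)$\\\hline
$K$ & $1,o,v$ & $o^2=o,\ ov=v^2=0$ & $a=0$ & $\sigma\left(\frac1b,-\frac1b,\frac1c\right)$\\\hline
\end{tabular}
\end{center}

The bigebra $H_3^*$ is the transpose of $H_3$, as one sees by multiplying the characters of $H_3$. We also need the group bigebra $X_3$ of $\{1,g,g^2\}$. For it we write $h_i=\epsilon(g^i)$ and $\eta=\sum\lambda_ig^i$, with indices modulo $3$, and consider two families:
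\begin{enumerate}
\item[(X1)] exactly one $h_k$ is nonzero, and $\lambda_i\lambda_{k-i}h_k^2=1$ for all $i$;
\item[(X2)] $h_i=\omega^ia_i$ and $\lambda_i=\dfrac{\sigma\omega^i}{a_0+a_1+a_2}$, where $\omega^3=1$ and $\dfrac1{a_0}+\dfrac1{a_1}+\dfrac1{a_2}=0$.
\end{enumerate}

\begin{theorem}\label{qutrit}
There are exactly fifteen calculi in dimension $3$: the five direct sums of a qubit calculus with $\mathbf1$, and
\[
X_3,\quad H_3,\ H_3^*,\quad W_3,\ W_3^*,\quad Y,\ Y^*,\quad N,\ N^*,\quad K.
\]
The $Z^*$-algebras on these ten are exactly those given by \textup{(X1)}, \textup{(X2)}, the table, and transposition.
\end{theorem}

The proof is in Appendix~\ref{qutritproof}. Lemma~\ref{points} leaves only $K$ outside the scope of Proposition~\ref{semigroup}, and it remains to solve \eqref{orth}. Here is how the list relates to known languages.
\begin{itemize}
\item $X_3$ and $W_3$ are the generalizations of $ZX$ and $ZW$ proposed in \cite{CJ}.
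\item $H_3$ is multiplication modulo $3$, on which the qutrit ZH-calculus of \cite{Roy,RWY} is built. That calculus uses the Fourier transform, which has order four. The theorem shows that other phases make the two spiders compatible.
\item As a bialgebra, $K$ comes from a construction of Kaplansky and appears in \cite{DM}. It is the smallest calculus with no semisimple spider, so with no $Z$-spider.
\item We have not seen $Y$, $N$ or $K$ used as graphical languages.
\end{itemize}

\begin{example}[$ZH$ in every dimension]
No compatible generalization of $ZH$ to all dimensions was found in \cite{CJ}. The calculus $H_3$ suggests one. Let $S=G\cup\{o\}$, where $G$ is an abelian group of order $d-1$ and $oS=\{o\}$. Take $\lambda_g=1$ on $G$, $\epsilon(1)=2$, $\epsilon(g)=1$ on $G\setminus\{1\}$, and
\[
\epsilon(o)=\frac{d+1}d,\qquad\lambda_o=-\frac{d^2}{d+1}.
\]
The left side of \eqref{orth} equals $(d+1+\delta_{gg'})-(d+1)$ at $(g,g')$, $\epsilon(o)(d-d)$ at $(g,o)$, and $-(d+1)/d^2$ at $(o,o)$. So this is a $Z^*$-algebra.
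\end{example}

\subsection{Dimensions four and five}

\begin{theorem}\label{small}
There are finitely many calculi in each dimension $d\leq5$. Without compatibility the exact bound is $4$: the bigebras of dimension $d$ for which $V$ and $V^*$ are both Frobenius fall into finitely many isomorphism classes iff $d\leq4$.
\end{theorem}

Dimension $5$ is thus the first in which finiteness depends on compatibility. The proof is in Appendix~\ref{smallproof}.

\subsection{Large dimensions}

Compatibility does not force finiteness in general.

\begin{theorem}\label{sixteen}
In every dimension $d\geq16$ there is a continuum of distinct calculi.
\end{theorem}

The idea is to let the dualizer exchange a semigroup algebra with a twisted copy of it. Compatibility only involves the products that land in the socle, so the remaining twisting constants are free. Much more can be stored between the two copies.

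\begin{theorem}\label{wild}
To each graded Frobenius algebra $R=R_0\oplus\dots\oplus R_k$, with $R_0=\C$, $R_k\neq0$ and $k\geq1$, one can attach a $Z^*$-algebra $V(R)$ of dimension $2\dim R+4k+4$ whose black algebra has $R$ as a direct factor. Two such algebras $R$ give the same calculus iff they are isomorphic as graded algebras. This remains true after adding a fixed number of summands $\mathbf1$.
\end{theorem}

In particular, a classification of calculi in dimension $4n+20$ would classify the cubic forms in $n$ variables. To count parameters, encode a bigebra by its $2d^3$ structure constants. Let $m(d)$ be the least dimension of an algebraic subset of $\C^{2d^3}$ that contains a representative of every calculus of dimension $d$. Finiteness is the statement $m(d)=0$.

\begin{corollary}\label{moduli}
For $d\geq24$ and $n=\lfloor(d-20)/4\rfloor$,
\[
\binom{n+2}3-n^2\leq m(d)\leq2d^3 .
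\]
Hence $m(d)=\Theta(d^3)$.
\end{corollary}

Up to a constant factor, calculi therefore have as many parameters as arbitrary bilinear operations on $\C^d$. These three statements are proved in Appendix~\ref{largeproof}.

\section{Future works}\label{future}

The least dimension with infinitely many calculi lies between $6$ and $16$, and we have not determined it. It would also be useful to have a structural description of the semigroups for which \eqref{orth} has a solution. Finally, a $Z^*$-algebra supplies only the core rules of a language. We have not studied whether $Y$, $N$ and $K$ extend naturally to universal and complete languages for qutrits.

\begin{thebibliography}{99}
\bibitem{BK} M. Backens and A. Kissinger. ZH: A complete graphical calculus for quantum computations involving classical non-linearity. QPL 2018, EPTCS 287.
\bibitem{CJ} T. Carette and E. Jeandel. A recipe for quantum graphical languages. ICALP 2020, LIPIcs 168, 118:1--118:17. arXiv:2008.04193.
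\bibitem{CD} B. Coecke and R. Duncan. Interacting quantum observables: categorical algebra and diagrammatics. \emph{New J. Phys.} 13, 043016, 2011.
\bibitem{DM} K. Dekkar and A. Makhlouf. Bialgebra structures of 2-associative algebras. arXiv:0809.1144.
\bibitem{dVV} M. de Visme and R. Vilmart. Minimality in finite-dimensional ZW-calculi. CSL 2025. arXiv:2401.16225.
\bibitem{Had} A. Hadzihasanovic. A diagrammatic axiomatisation for qubit entanglement. LICS 2015.
\bibitem{IK} A. Iarrobino and V. Kanev. \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}. Lecture Notes in Mathematics 1721, Springer, 1999.
\bibitem{Poonen} B. Poonen. Isomorphism types of commutative algebras of finite rank over an algebraically closed field. \emph{Contemp. Math.} 463, 2008.
\bibitem{ZXW} B. Po\'or, Q. Wang, R. A. Shaikh, L. Yeh, R. Yeung and B. Coecke. Completeness for arbitrary finite dimensions of ZXW-calculus, a unifying calculus. arXiv:2302.12135.
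\bibitem{Roy} P. Roy. \emph{Qudit ZH-calculus}. MSc thesis, University of Oxford, 2022.
\bibitem{RWY} P. Roy, J. van de Wetering and L. Yeh. The qudit ZH-calculus: generalised Toffoli+Hadamard and universality. QPL 2023, EPTCS 384, 142--170.
\bibitem{Steinberg} B. Steinberg. Factoring the Dedekind--Frobenius determinant of a semigroup. arXiv:2108.02166.
\bibitem{Sweedler} M. E. Sweedler. \emph{Hopf Algebras}. Benjamin, 1969.
\bibitem{Waterhouse} W. C. Waterhouse. \emph{Introduction to Affine Group Schemes}. Springer, 1979.
\bibitem{Zhou} J. Zhou. The weak bialgebra structures on $\Bbbk^{\oplus n}$. arXiv:2608.26770.
\end{thebibliography}

\appendix
\section{Proofs}\label{proofs}

\subsection{Proofs of Lemma~\ref{points} and Proposition~\ref{semigroup}}

\begin{proof}[Proof of Lemma~\ref{points}]
(1) The coproduct $\Delta^*$ of $V^*$ is multiplicative. So for $x\in S$, $\Delta^*\chi_x$ is an idempotent of $V^*\otimes V^*$. The factors $V_s^*\otimes V_u^*$ of this algebra are local, and evaluating on pairs of points gives
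\[
\Delta^*\chi_x=\sum_{su=x}\chi_s\otimes\chi_u .
\]
For $a\in V_x^*$ we have $\Delta^*a=(\Delta^*\chi_x)(\Delta^*a)$, so $a$ kills $V_sV_u$ unless $su=x$. The formula also gives $\chi_{su}(vv')=\chi_s(v)\chi_u(v')$ for $v\in V_s$ and $v'\in V_u$ with $su\neq0$. Both inclusions follow.

(2) Let $\m$ be the maximal ideal of $V_e^*$. The transpose $\pi$ of multiplication by $e$ on $V_e$ is an idempotent algebra endomorphism of $V_e^*$. Suppose it acts nontrivially on $\m/\m^2$. Dually, there is $v\neq0$ with $\Delta v=v\otimes e+e\otimes v$ and $ev=v$. Choose $a\in\m$ with $a(v)=1$. The iterated coproduct of $v^n$ in $V^{\otimes n}$ is
\[
\Bigl(\sum_{i=1}^ne^{\otimes(i-1)}\otimes v\otimes e^{\otimes(n-i)}\Bigr)^n .
\]
As $a(e)=0$, applying $a^{\otimes n}$ gives $a^n(v^n)=n!$ for every $n$. This contradicts the nilpotency of $a$. Thus $\pi(\m)\subseteq\m^2$, and $\pi(\m)=0$ since $\pi$ is idempotent. This means $eV_e=\C e$, so $eT_e=0$.

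(3) The transpose of the product of $V_e$ is multiplicative. It sends $\m$ into $\m\otimes\m$, because $eV_e=\C e$. It therefore sends $\m^j$ into $\m^j\otimes\m^j$, and $\C\zeta$ is one of these powers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{semigroup}]
(1) Here $T=0$. In the basis $S$ we have $D=\Lambda M$, where $\Lambda=\operatorname{diag}(\lambda_s)$ and $M=(\epsilon(su))_{s,u}$. The equation $D^2=\id$ is equivalent to $M\Lambda M=\Lambda^{-1}$, which is \eqref{orth}.

(2) There is a single point, and it is idempotent since $\C[S]$ has a unit. In Lemma~\ref{points}(3), $\kappa\neq0$ since $V$ has a unit. So $\kappa\zeta$ is a point of the bigebra $V^*$. Decompose that bigebra as $V^*=\C[S']\oplus T'$. The ideal $T'$ does not contain $\zeta$, whereas every nonzero ideal of $V^*$ contains the socle. Hence $T'=0$ and $V$ is semisimple.

The last assertion follows by transposition, as there are finitely many semigroups of each size.
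\end{proof}

\subsection{Proof of Theorem~\ref{qutrit}}\label{qutritproof}

\paragraph{Calculi with no semisimple spider.}
By Proposition~\ref{semigroup} neither spider is local, so $V$ and $V^*$ are both isomorphic to $\C\times\C[y]/(y^2)$. Write $S=\{p,o\}$ and $T=T_o=\C v$, so that $\Delta v=v\otimes o+o\otimes v$. We have $ov=0$: by Lemma~\ref{points}(2) if $o^2=o$, and because $T_{o^2}=0$ otherwise.

Suppose $v^2\neq0$. Then $o^2=o$, and we can rescale $v$ to an idempotent. Now $V\cong\C\times\C[S]$, so $\C[S]$ is not semisimple. Hence $S=W$, with $op=p$, $p^2=0$ and $pv\in T_p=0$. The vector $\chi_p^\sharp$ is a multiple of $p$, and $p^\flat$ is a multiple of $\chi_o$. So the involution $D^*$ exchanges the lines of $\chi_p$ and $\chi_o$, and $(D^*\chi_o)(v)=0$. But $(D^*\chi_o)(v)=\lambda\epsilon(v)$, where $\lambda$ is the coefficient of $v$ in $\eta$. Both factors are nonzero since $\sharp$ and $\flat$ are injective, a contradiction.

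Thus $v^2=0$, $T=\Rad V$, and $\C[S]$ is semisimple. Since $V$ has a unit, $pv\neq0$, which forces $po=o$. This excludes $S=Z$. If $S=X$, then $p=o^2$ and $pv=0$, which is excluded too. So $S=H$, with $p$ its identity and $pv=v$. The bigebra is $K$.

In $K$, with the notation of the table,
\[
Dv=\lambda_1c\,1,\qquad D1=\lambda_1a\,1+(\lambda_2b+\lambda_3c)\,o+\lambda_3b\,v,\qquad Do=b\,\eta .
\]
The equation $D^2v=v$ says that $a=0$, $\lambda_2b+\lambda_3c=0$ and $\lambda_1\lambda_3bc=1$. These imply $D^21=1$ and $D^2o=\lambda_2^2b^2\,o+\lambda_3b^2(\lambda_1+\lambda_2)\,v$. Requiring $D^2o=o$ gives the last line of the table.

\paragraph{The possible semigroups.}
Up to transposition we may now assume $V=\C[S]$ with $|S|=3$. Expanding the unit in the basis $S$ shows that each $s\in S$ satisfies $us=s$ for some $u\in S$. Taking a power, we may assume $u$ idempotent. We sort by the number of nonzero idempotents.
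\begin{itemize}
\item \emph{One.} It is an identity, and every element is invertible or nilpotent. With three invertible elements we get $X_3$, and with two we get $Y$. With one, we get $W_3$, or else all products of nilpotents vanish and $V$ is not Frobenius.
\item \emph{Two, with product zero.} The third element is fixed by one of them and killed by the other. We get $ZX\oplus\mathbf1$ and $ZW\oplus\mathbf1$.
\item \emph{Two, with nonzero product.} Then $S=\{1,o,x\}$ with $o^2=o$ and $ox\in\{0,o,x\}$. We use $(ox)x=ox^2$. If $x^2=1$, then $ox=o$ and we get $H_3$. If $x^2=o$, then $ox\in\{o,x\}$ and we get $N$ or $H_3^*$. If $x^2=0$, then either (i) $ox=0$ or (ii) $ox=x$.
\item \emph{Three.} Then $S\cup\{0\}$ is a semilattice, determined by one of the five partial orders on three elements. We get $ZZ\oplus\mathbf1$, $ZH\oplus\mathbf1$, (iii) one element above two incomparable ones, (iv) a chain, and (v) one element below two incomparable ones.
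\end{itemize}

Equation \eqref{orth} says that the rows $M_i$ of the invertible matrix $M$ are orthogonal for the bilinear form with weights $\lambda$, and that $\lambda_iM_i\cdot M_i=1$. We call the latter the norm equations.

Cases (i)--(v) have no solution. In (i) and (iii), let $s,s'$ be the elements other than the identity. Orthogonality of their rows reads $\lambda_1\epsilon(s)\epsilon(s')=0$, and then one of these rows vanishes. In (ii), (iv) and (v), there is an element $z$ with $zS\subseteq\{z,0\}$. Two rows differ in one column only, and in that column the remaining row has the entry $\epsilon(z)$. Orthogonality gives $\epsilon(z)=0$, so the row of $z$ vanishes.

\paragraph{The phases.}
For $W_3$, $Y$, $N$, $H_3$ and $H_3^*$, the matrix $M$ is respectively
\[
\begin{pmatrix}a&b&c\\b&c&0\\c&0&0\end{pmatrix},\
\begin{pmatrix}a&b&c\\b&a&c\\c&c&0\end{pmatrix},\
\begin{pmatrix}a&b&c\\b&c&c\\c&c&c\end{pmatrix},\
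\begin{pmatrix}a&b&c\\b&a&c\\c&c&c\end{pmatrix},\
\begin{pmatrix}a&b&c\\b&b&c\\c&c&b\end{pmatrix}.
\]
Since the rows are nonzero and distinct, the equations reduce as follows.
\begin{itemize}
\item $W_3$. Orthogonality is $a=b=0$. The norm equations are $\lambda_1\lambda_3c^2=\lambda_2^2c^2=1$.
\item $Y$. From $(M_1-M_2)\cdot M_3=0$ we get $\lambda_1=\lambda_2$. The other orthogonality relations are $b=-a$ and $\lambda_3c^2=2\lambda_1a^2$. All norm equations become $4\lambda_1^2a^2=1$.
\item $N$. From $(M_2-M_3)\cdot M_1=0$ we get $a=0$. The other relations are $\lambda_3c=-\lambda_2b$ and $\lambda_1b=\lambda_2(b-c)$. All norm equations become $\lambda_2^2(b-c)^2=1$.
\item $H_3$. From $(M_1-M_2)\cdot M_3=0$ we get $\lambda_1=\lambda_2$. The other relations are $\lambda_3c=-\lambda_1(a+b)$ and $(a+b)c=2ab$. All norm equations become $\lambda_1^2(a-b)^2=1$.
\item $H_3^*$. From $(M_1-M_2)\cdot M_3=0$ we get $c=0$. The remaining relation is $\lambda_2b=-\lambda_1a$. The norm equations become $\lambda_1^2a(a-b)=\lambda_3^2b^2=1$.
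\end{itemize}
These are the first five lines of the table.

For $X_3$, the off-diagonal entries of $M$ are $h_0,h_1,h_2$, so $D$ is not a nonzero scalar. It is therefore an involution iff $D-\sigma\,\id$ has rank one and trace $-2\sigma$ for some sign $\sigma$. The rank condition is $M-\sigma\Lambda^{-1}=uu^{\mathsf T}$, whence
\[
u_1u_2=h_0,\qquad u_0u_1=h_1,\qquad u_0u_2=h_2 .
\]
So one or three of the $h_i$ are nonzero. In the first case \eqref{orth} is (X1).

In the second case put $p=h_0h_1h_2$. The rank condition becomes $\sigma/\lambda_i=h_{-i}-p/h_{-i}^2$. The trace condition becomes $\sum_j1/(x_j-1)=-2$, where $x_j=h_j^3/p$. As $x_0x_1x_2=1$, it is equivalent to $\sum_j1/x_j=3$, that is, to
\[
0=\sum_jh_j^{-3}-\frac3p=\prod_{\omega^3=1}\Bigl(\frac1{h_0}+\frac\omega{h_1}+\frac{\omega^2}{h_2}\Bigr).
\]
Thus $h_i=\omega^ia_i$ with $\sum1/a_i=0$, and then $\sigma/\lambda_i=\omega^{-i}(a_0+a_1+a_2)$. This is (X2).

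\paragraph{The count.}
We found ten calculi with $V^*$ semisimple, and their semigroups distinguish them. The algebra $V$ has a nonzero nilpotent in exactly four: $ZW\oplus\mathbf1$, $W_3$, $Y$ and $N$. Their transposes are the four calculi with $V$ semisimple and $V^*$ not semisimple. With $K$, the total is fifteen.\qed

\subsection{Proof of Theorem~\ref{small}}\label{smallproof}

We begin with a family in dimension $5$. For $\gamma\in\C$ let
\[
E_\gamma=\C o\times\C[n,v]/(n^2,\,v^2-\gamma nv),\qquad s=o+n,\qquad t=nv,
\]
where $o$ is the unit of the first factor. This is a Frobenius algebra with basis $1,s,o,t,v$. Declare $1,s,o$ to be points, and set
\begin{equation}\label{jet}
\Delta t=t\otimes o+o\otimes t,\qquad\Delta v=v\otimes o+o\otimes v+t\otimes t .
\end{equation}
Apart from products with $1$, the nonzero products of basis vectors are $s^2=so=o^2=o$, $sv=t$ and $v^2=\gamma t$. It follows that $\Delta$ is multiplicative. The dual algebra $\C^2\times\C[y]/(y^3)$ is Frobenius.

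The changes of basis of $T$ that preserve \eqref{jet} are
\begin{equation}\label{change}
t\mapsto ct,\qquad v\mapsto c^2v+c't\qquad(c\neq0).
\end{equation}
The point $s$ is the only one that acts on $T$ as a nonzero nilpotent, and the relation $sv=t$ forces $c=1$. So $\gamma$ is an invariant, even after adding summands $\mathbf1$. This gives infinitely many bigebras with $V$ and $V^*$ Frobenius in each dimension $d\geq5$.

Compatibility enters only through the next lemma.

\begin{lemma}\label{obstruction}
In a $Z^*$-algebra $V$, assume that the unit $1$ is a point, that $T_1=0$, and that $I=\bigoplus_{s\neq1}V_s$ is an ideal. Assume that a point $o$ satisfies $oS=\{o\}$ and $oT=0$. Let $\zeta$ span the socle of $V_o^*$. Then $\zeta(t)\neq0$ for every nonzero $t\in V$ with $tI=0$.
\end{lemma}

\begin{proof}
Let $\chi=\sum_s\chi_s$ be the unit of $V^*$. The assumptions give
\[
\zeta^\sharp=\zeta(\eta)\,o,\qquad o^\flat=\epsilon(o)\,\chi,\qquad t^\flat=\epsilon(t)\,\chi_1,\qquad\chi_1^\sharp=\chi_1(\eta)\,1 .
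\]
The four scalars are nonzero because $\sharp$ and $\flat$ are injective. So $D^*\zeta$ is a nonzero multiple of $\chi$. As $D^*$ is an involution, $\zeta$ is a nonzero multiple of $D^*\chi=\eta^\flat$. Finally $\eta^\flat(t)=t^\flat(\eta)=\epsilon(t)\chi_1(\eta)\neq0$.
\end{proof}

In $E_\gamma$ the form $\zeta$ is the coefficient of $v$, so $\zeta(t)=0$. Hence no $E_\gamma$ is a calculus.

Now let $V$ be a bigebra of dimension $d\leq5$, with $V$ and $V^*$ Frobenius. After transposing, we may assume $r:=\dim T\leq\dim\Rad V$. We show that for $r\leq2$ there are finitely many possibilities besides the $E_\gamma$, and that $r\geq3$ forces $d=5$ and gives no calculus. This proves the theorem.

For $r\leq2$ the local factors of $V^*$ are of the form $\C[y]/(y^j)$ with $j\leq3$. So we may fix the coalgebra $V$ and the semigroup $S$. It remains to determine the action of $S$ on $T$ and the product of $T$. Each point has finitely many distinct powers, so its eigenvalues lie in a finite set that depends only on $S$.

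\paragraph{Case $r\leq1$.}
For $r=0$ there is nothing to choose. If $T=\C v$, each point acts by an eigenvalue, and $v^2\in\{0,v\}$ after rescaling.

\paragraph{Case $r=2$, with $T=T_o$.}
Here $|S|\leq3$. Choose $t,v$ satisfying \eqref{jet}. By Lemma~\ref{points}, $oT=0$. If $so\neq o$ then $sT=0$, and if $o^2\neq o$ then $T^2=0$. In the other cases we apply the multiplicativity of $\Delta$ to \eqref{jet}. We always obtain relations of the form
\[
st=a_st,\quad sv=a_s^2v+b_st,\qquad t^2=\alpha t,\quad tv=\beta t,\quad v^2=\alpha^2v+\gamma t .
\]

If $\alpha\neq0$, use \eqref{change} to make $\alpha=1$ and $\beta=0$. Then $tv^2=0$ and $t(sv)=0$ give $\gamma=0$ and $b_s=0$. Only the eigenvalues $a_s$ remain.

If $\alpha=0$, then $(tv)v=tv^2$ gives $\beta=0$. If all $b_s$ vanish, we scale $\gamma$ to $0$ or $1$ and are done. If some $a_s\notin\{0,1\}$, this $s$ has distinct eigenvalues. We diagonalize it by \eqref{change}, and all $b_u$ then vanish by commutativity.

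So assume that all $a_u\in\{0,1\}$ and that some $b_s\neq0$. A point $u$ with $a_u=1$ has $b_u=0$, since it has finitely many powers. Hence $a_s=0$. As $V$ has a unit and $Tt=0$, some point $e$ has $a_e=1$, and so acts on $T$ as the identity. The points $e,s,o$ act differently, so $S=\{e,s,o\}$. Scale $b_s$ to $1$. If $\gamma=0$, nothing is left to choose. If $\gamma\neq0$, then $o^2=o$. Also $eo=so=o$, so no product of points is zero. Comparing actions on $T$ gives $e^2=e$, $es=s$ and $s^2=o$. The bigebra is $E_\gamma$.

\paragraph{Case $r=2$, with $T=T_{p_1}\oplus T_{p_2}$.}
Write $T_{p_i}=\C v_i$. By Lemma~\ref{points}, each $sv_i$ and each $v_iv_j$ is a multiple of $v_1$ or of $v_2$.

Suppose first that all points act diagonally. There are finitely many such actions, and rescaling the $v_i$ does not change them. If $v_1v_2=0$, write $v_1^2=\alpha v_i$ and $v_2^2=\beta v_j$. Rescaling by $(c_1,c_2)$ multiplies $\alpha$ by $c_1^2/c_i$ and $\beta$ by $c_2^2/c_j$. These two monomials are multiplicatively independent, so we can make $\alpha,\beta\in\{0,1\}$. If $v_1v_2\neq0$, we may assume $v_1v_2=v_2$, whence $v_1^2v_2=v_2$. Either $v_1^2=v_1$, and rescaling $v_2$ makes $v_2^2\in\{0,v_1,v_2\}$. Or rescaling $v_2$ makes $v_1^2=v_2$, and then $v_2^2=v_2$.

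Otherwise we may assume $sv_1=v_2$ for some point $s$. The matrix of $s$ is then determined by its eigenvalues. The product of $T$ is determined by this matrix and by $v_1^2$, and a common rescaling of $v_1,v_2$ makes $v_1^2\in\{0,v_1,v_2\}$. Any point commutes with $s$, so its action is determined by its value on $v_1$. It thus acts as a scalar or as a multiple of $s$. If $s$ is not nilpotent on $T$, the eigenvalues leave finitely many choices.

If $s$ is nilpotent on $T$, it suffices to show that no other point $s'$ acts as a nonzero multiple of $s$. Suppose one does. The unit of $\C[S]$ fixes $s$, so it does not act nilpotently. Some point $e$ therefore acts as a nonzero scalar. Then $S=\{e,s,s'\}$ and $e^2=e$. Lemma~\ref{points}(2) gives $T_e=0$, so $\{p_1,p_2\}=\{s,s'\}$. Now $p_1v_1$ is a nonzero multiple of $v_2$, which forces $p_1^2=p_2$. This is impossible, since $p_1^2$ acts as zero and $p_2$ does not.

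\paragraph{Case $r\geq3$.}
Neither $V$ nor $V^*$ is semisimple, so neither is local by Proposition~\ref{semigroup}. Hence $d=5$, $r=3$, and each has two characters. The semigroup $S$ is one of those in Example~\ref{qubit}.

If $S=W=\{1,x\}$, then $V_x$ is an ideal of square zero. The complement $V_1\cong V/V_x$ is a bigebra whose dual is local and Frobenius, so it is semisimple. Thus $\Rad V=V_x$ has square zero, and both local factors of the Frobenius algebra $V$ have dimension at most $2$. This contradicts $d=5$.

Otherwise $V/T\cong\C^2$, so $T=\Rad V$. The units of $V$ and $\C[S]$ differ by an idempotent of $T$, so they are equal. We apply Lemma~\ref{points}. If $S=Z$, then $T_e=(e+f)T_e=0$, and likewise $T_f=0$. If $S=X$, then $T_1=0$ and $T_g=g^2T_g\subseteq gT_1=0$. Both contradict $r=3$.

So $S=H$, with $T_1=0$, $T=T_o$ and $oT=0$. Let $t$ span the socle of the local factor $\C(1-o)\oplus T$ of $V$. Then $tV_o=0$, and $t\in T^2$ because $\dim T>1$. Let $\zeta$ span the socle of $V_o^*$. It does not vanish on the nilpotent algebra $T$, so $\kappa=0$ in Lemma~\ref{points}(3). Hence $\zeta(t)=0$, and $V$ is not a calculus by Lemma~\ref{obstruction}.\qed

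\subsection{Proofs for large dimensions}\label{largeproof}

Both theorems come from one construction, with three ingredients.
\begin{itemize}
\item A finite commutative monoid with zero $S\cup\{0\}$, and an element $z\in S$, such that each $s\in S$ has a unique $\bar s\in S$ with $s\bar s=z$.
\item An algebra $P$ with basis $(p_s)_{s\in S}$, such that $p_sp_u=c(s,u)p_{su}$ and $c(s,\bar s)=1$.
\item An $S$-graded algebra $Q=\bigoplus_sQ_s$, possibly zero, with a linear form $\tau$ and symmetric tensors $q_s\in Q_s\otimes Q_s$. We require that
\begin{equation}\label{q}
q_sq_u=c(s,u)\,q_{su}\quad\text{in }Q\otimes Q,
\end{equation}
and that $D_Q\colon r\mapsto(\tau(r\,\cdot)\otimes\id)\sum_sq_s$ be an involution of $Q$.
\end{itemize}

\begin{lemma}\label{construction}
Give the product algebra $V=\C[S]\times Q\times P$ the coproduct
\[
\Delta s=s\otimes s,\qquad\Delta r=r\otimes s+s\otimes r\ \ (r\in Q_s),\qquad\Delta p_s=p_s\otimes s+s\otimes p_s+q_s .
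\]
Let $\eta=\sum_sp_s$. Let $\epsilon$ be the coefficient of $z$ on $\C[S]$, the form $\tau$ on $Q$, and the coefficient of $p_z$ on $P$. Then $V$ is a $Z^*$-algebra. Its set of points is $S$, and $T_s=Q_s\oplus\C p_s$.
\end{lemma}

\begin{proof}
The dual of $\C s\oplus Q_s\oplus\C p_s$ is $\C\chi_s\oplus Q_s^*\oplus\C\zeta_s$. Here $\chi_s$ is a unit, $ab=(a\otimes b)(q_s)\zeta_s$ for $a,b\in Q_s^*$, and the remaining products vanish. This is a commutative, associative, local algebra. So $V$ is a coalgebra with the stated points.

The three factors of $V$ annihilate each other. For $u,v$ in different factors, the formulas therefore give $\Delta u\,\Delta v=0=\Delta(uv)$. Multiplicativity on $\C[S]$ is clear. For $r\in Q_s$ and $r'\in Q_u$ we get
\begin{align*}
\Delta r\,\Delta r'&=rr'\otimes su+su\otimes rr'=\Delta(rr'),\\
\Delta p_s\,\Delta p_u&=c(s,u)(p_{su}\otimes su+su\otimes p_{su})+q_sq_u=\Delta(p_sp_u),
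\end{align*}
using \eqref{q} in the last step. Finally $Ds=p_{\bar s}$, $Dp_s=\bar s$ and $D|_Q=D_Q$. Since $s\mapsto\bar s$ is an involution, $D^2=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sixteen}]
Let $P_\theta$ have basis $1,x_1,x_2,x_3,y_1,y_2,y_3,z$, with
\[
x_i^2=y_i,\qquad x_jx_k=\theta y_i,\qquad x_iy_i=z\qquad(\{i,j,k\}=\{1,2,3\}).
\]
All other products of basis vectors different from $1$ are zero. This is the algebra that Macaulay's construction \cite{IK} attaches to a cubic of the Hesse pencil. It is associative because $(x_ix_j)x_k$ is symmetric in its indices: it is $z$ if they are all equal, $\theta z$ if they are all distinct, and $0$ otherwise.

For $\theta=1$, the basis together with $0$ is a monoid $S\cup\{0\}$, in which $\bar1=z$ and $\bar x_i=y_i$. Apply Lemma~\ref{construction} to this $S$, with $P=P_\theta$ and $Q=0$. We obtain a $Z^*$-algebra of dimension $16$, to which we add $d-16$ summands $\mathbf1$.

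The $x_i$ are the only nilpotent points with nonzero cube, so the set of three lines $T_{x_i}$ is intrinsic. Pick generators $t_i$ of these lines and a generator $t$ of $T_z$. Write $t_i^3=\alpha_it$ and $t_1t_2t_3=\alpha t$. Whatever the choices,
\[
\frac{\alpha^3}{\alpha_1\alpha_2\alpha_3}=\theta^3 .
\]
So $\theta^3$ is an invariant of the calculus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
The socle of $R$ is $R_k=\C\rho$, and the coefficient of $\rho$ pairs $R_i$ perfectly with $R_{k-i}$. Take $S=\{1,x,\dots,x^{2k+1}\}$, with $x^{2k+2}=0$ and $z=x^{2k+1}$. We index $P$, $Q$ and $q$ by exponents.

\emph{The algebra $Q$.} Let $R'$ be the graded space with $R'_i=R_i^*$. Make it an algebra with unit $1^*$ as follows. For $i,j>0$, the product on $R'_i\times R'_j$ is zero unless $i+j=k$. In that case it is $\rho^*$ times the inverse of the pairing between $R_i$ and $R_j$. A product of three elements of positive degree vanishes, so $R'$ is associative. Up to graded isomorphism, $R'$ depends only on the numbers $\dim R_i$.

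Put $Q=R\times R'$, and let $\tau$ be the sum of the coefficients of $\rho$ and $\rho^*$. Choose a homogeneous basis $(r_a)$ of $R$, containing $1$ and $\rho$, with an involution $a\mapsto\bar a$ of the indices such that $\tau(r_ar_b)=\delta_{\bar ab}$. Then also $\tau(r_a^*r_b^*)=\delta_{\bar ab}$. Set
\[
q_i=\sum_{\deg r_a=i}\bigl(r_a\otimes r_a^*+r_a^*\otimes r_a\bigr).
\]
This tensor does not depend on the basis, and it is zero for $i>k$. The map $D_Q$ exchanges $r_a$ and $r_{\bar a}^*$, so it is an involution. Moreover $q_0q_j=q_j$, and for $i,j>0$,
\begin{equation}\label{qq}
q_iq_j=\begin{cases}(\dim R_i)\,q_k&\text{if }i+j=k,\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{The algebra $P$.} Let $L$ have basis $p_0,\dots,p_k$, with unit $p_0$ and the multiplication table \eqref{qq}. It is commutative since $\dim R_i=\dim R_{k-i}$, and associative for the same reason as $R'$. Let $P=L\oplus L^*$ be the trivial extension, in which the dual module $L^*$ is an ideal of square zero. Put $p_{2k+1-i}=p_i^*$. Then $P$ is graded with $\deg p_j=j$, and $p_ip_{2k+1-i}=p_{2k+1}$. Condition \eqref{q} holds by construction for $i+j\leq k$, and both its sides vanish for $i+j>k$.

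Lemma~\ref{construction} now gives a $Z^*$-algebra
\[
V(R)=\C[S]\times R\times R'\times P
\]
of dimension $2\dim R+4k+4$.

\emph{Isomorphisms.} A graded isomorphism $R\to\widetilde R$ can be rescaled by $c^i$ in degree $i$ so that it sends $\rho$ to $\widetilde\rho$. It then induces an isomorphism $V(R)\to V(\widetilde R)$.

Conversely, take an isomorphism of bigebras from $V(R)$ to $V(\widetilde R)$, possibly after adding summands $\mathbf1$. It preserves the semigroup of points. So the two values of $k$ agree, and it respects each $x^i$ and each $V_{x^i}$. It also matches the local factors of the two algebras. The factors $R$ and $R'$ are the only ones whose socle lies in $V_{x^k}$. Hence the unordered pairs $\{R,R'\}$ and $\{\widetilde R,\widetilde R'\}$ agree up to graded isomorphism. In particular $\dim R_i=\dim\widetilde R_i$ for all $i$, so $R'\cong\widetilde R'$, and therefore $R\cong\widetilde R$.
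\end{proof}

\begin{proof}[Proof of Corollary~\ref{moduli}]
The upper bound is immediate. For the lower bound, let $\Phi$ be a symmetric trilinear form on $U=\C^n$. Consider the graded Frobenius algebra $R_\Phi=\C\oplus U\oplus U^*\oplus\C$, where $uv=\Phi(u,v,\cdot)$ for $u,v\in U$ and the product of $U$ with $U^*$ is evaluation. Two such algebras are graded isomorphic iff the forms lie in the same $\mathrm{GL}_n$-orbit. Indeed, the triple product on $U$ recovers $\Phi$ up to a nonzero scalar, and $\mathrm{GL}_n$ absorbs scalars.

The bigebra $V(R_\Phi)$ has dimension $4n+20$. Adding summands $\mathbf1$ gives a bigebra $V_\Phi$ of dimension $d$, whose structure constants are polynomial in $\Phi$.

Let $\mathcal Y\subseteq\C^{2d^3}$ be an algebraic set that contains a representative of every calculus. The set $\Gamma$ of pairs $(\Phi,y)$ with $y\in\mathcal Y$ and $V_\Phi\cong y$ is constructible by Chevalley's theorem. It projects onto the space of all forms $\Phi$, which has dimension $\binom{n+2}3$. By Theorem~\ref{wild}, each of its fibres over $\mathcal Y$ is empty or a single $\mathrm{GL}_n$-orbit. Hence
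\[
\binom{n+2}3\leq\dim\Gamma\leq\dim\mathcal Y+n^2 .\qedhere
\]
\end{proof}

\end{document}
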